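% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\NoBlackBoxes
\topmatter
\title On collinear pins and the multidimensional Falconer problem \endtitle
\endtopmatter
\document

\head \S 0 Introduction \endhead

Let $d\geq 2$, let $E\subset\Bbb R^d$ be a Borel set of Hausdorff dimension at least $d/2$, and let $D=\{|x-y|:x,y\in E\}$. Falconer [F] showed that $\dim D\geq 1/2$. This bound was first improved in the plane by Katz and Tao [KT] and Bourgain [B1], and Katz [Ka] carried their argument to higher dimensions. Much more is known today. Shmerkin and Wang [SW] found explicit gains for $d=2,3$. Du, Ou, Ren and Zhang [DORZ] obtained $\dim D\geq\frac{d+2}{2d+2}$ for every $d$, using decoupling and Ren's radial projection theorem. A recent preprint of OpenAI [OA], reworked in [BIY] and [ILLLR], gives $|D|>0$ when $\dim E>d/2$. These later proofs are multiscale arguments, and to cover every $d$ they call on deep projection or incidence theorems.

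Our purpose is to give a short elementary proof of Katz's theorem.

\bigskip

{\bf Theorem 0.1} For each $d\geq2$ there is $\epsilon_d>0$ such that $\dim D\geq\frac12+\epsilon_d$ for every Borel set $E\subset\Bbb R^d$ with $\dim E\geq\frac d2$.

\bigskip

The statement actually proved in [Ka] is a single scale one, Theorem 1.1 below. We prove a stronger form of it in \S1 and \S2. We assume no sum-product, projection or incidence theorem, and quote only the Balog-Szemer\'edi-Gowers, Pl\"unnecke-Ruzsa and Tarski-Seidenberg theorems. The passage to Theorem 0.1 is left to the reader in [Ka]. It needs an argument, because $E$ may cluster near planes at many scales (compare the introduction of [DORZ]). We supply one in \S3, where we also use Falconer's original estimate.

From [KT] and [Ka] we borrow two ideas: distances to $d$ points serve as coordinates, and the points equidistant from $d$ others form a line, which is often rich in points of $E$. Katz assembles many such lines into a Furstenberg configuration, maps it projectively to a product set, extracts additive and then multiplicative structure, and appeals to [B1]. We observe that one line is enough, if its points are used as pins, that is, as points from which distances are measured. By Stewart's theorem, the squared distances to three collinear pins satisfy an affine relation. (The same fact underlies an example of Elekes; see [RZ2, Example 1].) So the set $A$ of squared distances has small partial sumsets $A+zA$ for many $z$. This is refuted in \S2 by combining known arguments of Bourgain [B2] and of Guth, Katz and Zahl [GKZ]. The nondegeneracy needed along the way comes from a single counting lemma, which also drives \S3.

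\head \S 1 Finding a line of pins \endhead

As in [KT], a $(\delta,\alpha)_n$ set with constant $K$ is a union $S\subset B(0,K)\subset\Bbb R^n$ of $\delta$-balls such that $|S\cap B(x,r)|\leq K\delta^n(r/\delta)^\alpha$ for all $x$ and all $r\geq\delta$. Put
$$J(x;p_1,\dots,p_d)=|\det(x-p_1,\dots,x-p_d)|.$$

\bigskip

{\bf Theorem 1.1 (Katz's multilinear theorem)} For each $d\geq2$ there is $\epsilon_d>0$ with the following property for all small $\delta$. Let $E_1,\dots,E_{d+1}$ be $(\delta,\frac d2)_d$ sets and $D$ a $(\delta,\frac12)_1$ set, all with constant $\delta^{-\epsilon_d}$. If $J\geq\delta^{\epsilon_d}$ on $E_1\times\dots\times E_{d+1}$, then
$$|\{(x_1,\dots,x_{d+1})\in E_1\times\dots\times E_{d+1}: |x_j-x_k|\in D\text{ for } j\neq k\}|\leq\delta^{\frac{d(d+1)}2+\epsilon_d}.$$

\bigskip

We fix some notation. We may take $\delta$ to be a power of $2$, and we set $N=\delta^{-1/2}$. All losses are measured by one parameter $K\geq\max(2,\log\frac1\delta)$. We write $a\lessapprox b$ for $a\leq K^Cb$, and $a\approx b$ for $a\lessapprox b\lessapprox a$. The exponents $C$, and small constants $c>0$, depend only on $d$ and on the exponents in the hypotheses. When a set is described in this notation, one exponent serves for all its elements.

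A {\it small} $w$ is a number $K^{-C}$, with $C$ large compared with the exponents met so far. Estimates in which $w$ is displayed are uniform in $w$. Once it has been chosen we have $w\approx1$, and the letter is free again. Our conclusions will be trivial if $\delta\gtrapprox1$, so we always assume that $\delta$ is less than any fixed power of $1/K$ that arises.

Let $\Cal N(S)$ be the number of dyadic $\delta$-intervals meeting $S\subset\Bbb R$. We call $S$ {\it thin} if its elements have modulus $\lessapprox1$ and $\Cal N(S\cap I)\lessapprox N|I|^{1/2}$ for every interval with $|I|\geq\delta$. We call $S$ {\it full} if it is thin, $\delta$-separated, and has $\gtrapprox N$ elements.

Our standing assumptions are these. The measure $\mu$ on $\Bbb R^d$ has mass at most $1$, has density $\lessapprox N^d$, and is supported where $|x|\lessapprox1$. The set $A$ is a thin union of dyadic $\delta$-intervals. Points $x,y$ are {\it neighbours}, written $x\sim y$, if $|x-y|^2\in A$. A {\it star} is a tuple $(x;p_1,\dots,p_d)$ whose centre $x$ is a neighbour of every $p_j$. Sets of tuples are measured by powers of $\mu$.

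\bigskip

{\bf Theorem 1.2 (Stars)} Let $d\geq2$. If the stars with $J\gtrapprox1$ have measure $\gtrapprox1$, then $\delta\gtrapprox1$.

\bigskip

To deduce Theorem 1.1, take $K=\delta^{-\epsilon_d}$, and let $\mu$ be $K^{-C}N^d$ times Lebesgue measure on $\bigcup E_j$. The distances between different $E_j$ are $\gtrapprox1$, since $J\gtrapprox1$. The dyadic $\delta$-intervals meeting $\{t^2:t\in D,\ t\gtrapprox1\}$ form a thin set $A$. If the conclusion of Theorem 1.1 fails, Theorem 1.2 gives $\delta\geq\delta^{C\epsilon_d}$, which is false for $\epsilon_d<1/C$.

Call a set {\it tame} if it lies in a ball of radius $\lessapprox1$ and is semialgebraic, of complexity bounded in terms of $d$. By the Tarski-Seidenberg theorem [BCR], a set defined from such sets by a first order formula of bounded length again has bounded complexity. A tame subset of $\Bbb R$ is a union of $O(1)$ intervals. The next two lemmas take the place of [Ka, Lemma 1.2]; see [RZ1, \S2.1] for a related estimate.

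\bigskip

{\bf Lemma 1.3 (Counting)} Let $\frac12\leq\alpha\leq\frac34$. Let $f\geq0$ be constant on dyadic $\delta$-intervals, with $\int_If\lessapprox|I|^\alpha$ for every interval $I$. Then for tame $S\subset\Bbb R^n$, $n\leq d$, we have, uniformly in $\alpha$,
$$\int_Sf(u_1)\cdots f(u_n)\,du\lessapprox|S|^\alpha.$$

{\bf Proof} This is clear for $n=1$, and we induct. For dyadic $\lambda\lessapprox1$, let $P_\lambda$ be the set of $v\in\Bbb R^{n-1}$ for which the longest component of the fibre $S_v$ has length in $(\lambda/2,\lambda]$. Then $P_\lambda$ is tame and $|P_\lambda|\leq2|S|/\lambda$. For $v\in P_\lambda$ we have $\int_{S_v}f\lessapprox\lambda^\alpha\min(1,\lambda/\delta)^{1/4}$, where for $\lambda<\delta$ we use $f\lessapprox\delta^{\alpha-1}$. So the integral is
$$\lessapprox\sum_\lambda(|S|/\lambda)^\alpha\lambda^\alpha\min(1,\lambda/\delta)^{1/4}\lessapprox|S|^\alpha.\qed$$

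\bigskip

{\bf Lemma 1.4 (Distance coordinates)} Fix $p_1,\dots,p_d$ with $|p_j|\lessapprox1$, and write $J(x)=J(x;p_1,\dots,p_d)$. For tame $S$ and $\tau>0$,
$$\mu\{x\in S: x\sim p_1,\dots,p_d,\ J(x)\geq\tau\}\lessapprox(|S|/\tau)^{1/2}.$$

{\bf Proof} The map $\Phi(x)=(|x-p_1|^2,\dots,|x-p_d|^2)$ has Jacobian $2^dJ$, and it is at most two-to-one where $J>0$. Hence
$$\mu(U)\lessapprox\tau^{-1}N^d|\Phi(U)|\quad\text{whenever } J\geq\tau\text{ on }U.\tag1.1$$
Let $S'=S\cap\{\tau\leq J<2\tau\}$. The tame set $\Phi(S')$ has volume $O(\tau|S|)$. Lemma 1.3 with $f=N1_A$ and $\alpha=\frac12$ gives $N^d|\Phi(S')\cap A^d|\lessapprox(\tau|S|)^{1/2}$. Apply (1.1) and sum over $\tau,2\tau,4\tau,\dots$. \qed

\bigskip

Until the end of \S2 we assume the hypothesis of Theorem 1.2. For small $w$, discard the stars whose centre has a set of neighbours of measure less than $w$. These stars have measure at most $w$. Now fix $p_1,\dots,p_d$ by Fubini's theorem, so that the set $X$ of remaining centres has measure $\gtrapprox1$. Then the pairs $x\sim y$ with $x\in X$ have measure $\gtrapprox1$, and by Lemma 1.4
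$$\mu(X\cap S)\lessapprox|S|^{1/2}\quad\text{for every tame }S.\tag1.2$$

\bigskip

{\bf Lemma 1.5 (One line)} There are a line $y_t=o+te$, with $|o|\lessapprox1$ and $|e|=1$, and a full set $T$, such that for every $t\in T$ the set
$$X_t=\{x\in X:\operatorname{dist}(|x-y_t|^2,A)\lessapprox\delta\}$$
has measure $\gtrapprox1$.

\bigskip

{\bf Proof} Let $Y$ be the set of points whose neighbours in $X$ have measure $\gtrapprox1$, so that $\mu(Y)\gtrapprox1$. Fix $y\in Y$. By (1.2) we may ignore the neighbours within a small distance of $y$. The others lie in $\lessapprox N$ shells $\{x:|x-y|^2\in I\}$ of radius $\approx1$, where $I$ is a dyadic $\delta$-interval of $A$. By (1.2) each shell meets $X$ in measure $\lessapprox1/N$. So $\gtrapprox N$ of them meet $X$ in measure $\gtrapprox1/N$.

The part of such a shell within $w$ of a hyperplane through $y$ has volume $\lessapprox w\delta$, and so meets $X$ in measure $\lessapprox w^{1/2}/N$. Take $w$ small. Choose $x_1,\dots,x_d$ in the shell one at a time, each at distance at least $w$ from the affine span of $y$ and its predecessors. Each choice ranges over a set of measure $\gtrapprox1/N$. Summing over the shells and integrating in $y$, we find that the stars $(y;x_1,\dots,x_d)$ with
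$$y\in Y,\qquad J\gtrapprox1,\qquad\big||y-x_j|^2-|y-x_1|^2\big|\leq\delta\ \text{ for all }j$$
have measure $\gtrapprox N^{1-d}$. Fix $x_1,\dots,x_d$ so that the set $Y'$ of their centres has $\mu(Y')\gtrapprox N^{1-d}$.

Let $e$ be a unit normal to the hyperplane through the $x_j$, and let $o$ be their circumcentre in that hyperplane. Write $y\in Y'$ as $o+te+v$ with $v\perp e$. Then
$$J=|t|\,|(x_2-x_1)\wedge\dots\wedge(x_d-x_1)|,\qquad 2v\cdot(x_j-x_1)=|y-x_1|^2-|y-x_j|^2.$$
Both factors of $J$ are $\lessapprox1$, hence both are $\approx1$. The second formula now gives $|y-y_t|=|v|\lessapprox\delta$. Thus $|o|\lessapprox1$ and $\mu(X_t)\gtrapprox1$.

Let $T$ be a maximal $\delta$-separated set of the values $t$ so obtained. A $\delta$-ball has measure $\lessapprox N^{-d}$, so $\#T\gtrapprox N$. Finally, $t^2+|o-x_1|^2=|y_t-x_1|^2$ is within $\lessapprox\delta$ of $A$. As $|t|\approx1$ and $A$ is thin, $T$ is thin. \qed

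\bigskip

Let $A_0$ be the thin set of points of $\delta\Bbb Z$ within $\lessapprox\delta$ of $A$.

\bigskip

{\bf Lemma 1.6 (Linear relations)} There is a full set $Z$ of numbers of modulus $\approx1$ such that for each $z\in Z$ some $G_z\subset A_0\times A_0$ satisfies
$$\#G_z\gtrapprox N^2,\qquad\Cal N\{a+zb:(a,b)\in G_z\}\lessapprox N.$$

{\bf Proof} H\"older's inequality gives $\sum_{r,s,t\in T}\mu(X_r\cap X_s\cap X_t)\gtrapprox N^3$. Only $\lessapprox w^{1/2}N^3$ triples have two entries within $w$ of each other. So we can fix $r,s$ such that, for $\gtrapprox N$ values of $t$, the numbers $r,s,t$ are $\gtrapprox1$ apart and $\mu(X_r\cap X_s\cap X_t)\gtrapprox1$. For these $t$ put $z=(t-r)/(s-t)$. This map distorts distances by factors $\approx1$, so its values include a full set $Z$.

Let $u_t(x)=|x-y_t|^2$. Since $u_t(x)-t^2$ is affine in $t$, and $r+zs=(1+z)t$, we have
$$u_r(x)+zu_s(x)=(1+z)u_t(x)+\text{(a number independent of $x$)}.\tag1.3$$
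By (1.2) we may delete from $X_r\cap X_s\cap X_t$ the points within a small distance of the line, and keep measure $\gtrapprox1$. For the remaining $x$, the dyadic $\delta$-square containing $(u_r(x),u_s(x))$ determines both $x\cdot e$ and the distance from $x$ to the line, up to errors $\lessapprox\delta$. This confines $x$ to a tame set of volume $\lessapprox\delta^2$, which meets $X$ in measure $\lessapprox N^{-2}$. Therefore $\gtrapprox N^2$ squares occur. Let $G_z$ be the set of their lower left corners. The bound on $\Cal N$ follows from (1.3), because $x\in X_t$. \qed

\bigskip

No more geometry is needed. One could finish by quoting Bourgain's projection theorem [B2], which has a short proof in [OSW]. At the exponent $\frac12$ a direct argument is brief, and we give it.

\head \S 2 Ruling out arithmetic structure \endhead

We use two standard facts about finite subsets of an abelian group, transferred to $\Cal N$ by rounding to $\delta\Bbb Z$. The first is [TV, Theorem 2.29]. The second is Pl\"unnecke's inequality for different summands, combined with Ruzsa's triangle inequality; see [R].

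\bigskip

{\bf Lemma 2.1} (i) {\bf (Balog-Szemer\'edi-Gowers)} Let $U,V\subset\Bbb R$ be $\gtrapprox\delta$-separated sets with $\lessapprox N$ elements. Suppose $G\subset U\times V$ has $\#G\gtrapprox N^2$ and $\Cal N\{u+v:(u,v)\in G\}\lessapprox N$. Then $\Cal N(U'+V')\lessapprox N$ for some $U'\subset U$ and $V'\subset V$ with $\gtrapprox N$ elements each.

(ii) {\bf (Pl\"unnecke-Ruzsa)} Suppose $\Cal N(B)\gtrapprox N$, and $\Cal N(B+U_i)\lessapprox N$ for boundedly many nonempty sets $U_1,\dots,U_k$. Then $\Cal N(\pm U_1\pm\dots\pm U_k)\lessapprox N$ for every choice of signs. We refer to $B$ as the base.

\bigskip

The first step, which follows [B2], finds one set that works for many $z$.

\bigskip

{\bf Lemma 2.2 (A common set)} There are full sets $B$ and $W$ such that $\Cal N(B+B)\lessapprox N$, and every $t\in W$ satisfies $|t|\approx1$ and $\Cal N(B+tB)\lessapprox N$.

\bigskip

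{\bf Proof} For $z\in Z$, Lemma 2.1(i) gives $U_z,V_z\subset A_0$, with $\gtrapprox N$ elements each, such that $\Cal N(U_z+zV_z)\lessapprox N$. Apply the Cauchy-Schwarz inequality to the subsets $U_z\times V_z$ of $A_0\times A_0$. We get $z_0\in Z$ such that, for $\gtrapprox N$ values of $z$, both $U=U_z\cap U_{z_0}$ and $V=V_z\cap V_{z_0}$ have $\gtrapprox N$ elements.

Put $B=V_{z_0}$. Lemma 2.1(ii) with base $U$ gives $\Cal N(z_0B+zV)\lessapprox N$ and $\Cal N(z_0B+z_0B)\lessapprox N$. By the latter, $\Cal N(zB+zV)\lessapprox\Cal N(B+B)\lessapprox N$. With base $zV$ we now get $\Cal N(z_0B+zB)\lessapprox N$. Choose $W$ among the numbers $z/z_0$. \qed

\bigskip

Call $t$ {\it good} if $|t|\lessapprox1$ and $\Cal N(B+tB)\lessapprox N$. The exponents in the next lemma depend on those in this definition. Part (ii) is the usual double count from the theory of projections.

\bigskip

{\bf Lemma 2.3 (Good numbers)} (i) If $s$ and $t$ are good, so are $s\pm t$. If also $|s|\gtrapprox1$, so are $st$ and $t/s$.

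(ii) For $r\geq\delta$, the good numbers in $[-r,r]$ meet $\lessapprox Nr^{1/2}$ dyadic $\delta$-intervals.

\bigskip

{\bf Proof} For $s\pm t$, use Lemma 2.1(ii) with base $B$ and summands $B,sB,tB$. If $|s|\approx1$, dilation by $s$ changes $\Cal N$ by a factor $\approx1$. So $1/s$ is good, and for $st$ we can use the base $sB$ and the summands $B,stB$.

If $t\in[-r,r]$ is good, the Cauchy-Schwarz inequality gives $\gtrapprox N^3$ quadruples in $B$ with
$$|b_1-b_2-t(b_3-b_4)|\leq\delta.$$
Only $\lessapprox w^{1/2}N^3$ of them have $|b_3-b_4|<w$. We take $w$ small and discard these. Each remaining quadruple determines $t$ to within $\lessapprox\delta$. It also has $|b_1-b_2|\lessapprox r$, and $B$ contains only $\lessapprox N^4r^{1/2}$ quadruples with this property. Dividing by $N^3$ gives (ii). \qed

\bigskip

{\bf Proof of Theorem 1.2} We use the halving argument of [GKZ]. For a small $w$, to be fixed shortly, let
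$$Q=\Big\{\frac{a_1-a_2}{a_3-a_4}:a_j\in W,\ |a_3-a_4|\geq w\Big\}.$$
Since $W$ is full, $0\in Q$. We claim that if $q\in Q$, $|q|\leq2$ and $i\in\{0,1\}$, then $(q+i)/2$ lies within $\sigma=\delta/w^2$ of $Q$.

Write $(q+i)/2=g/h$, where $g=a_1-a_2+i(a_3-a_4)$ and $h=2(a_3-a_4)$. The elements of $hW+gW$ are good and have modulus $\lessapprox|h|$. No division is involved, so the exponents here do not depend on $w$. By Lemma 2.3(ii), $\Cal N(hW+gW)\lessapprox N|h|^{1/2}$. Hence $\gtrapprox N^3|h|^{-1/2}$ quadruples in $W$ satisfy
$$|h(t_1-t_2)-g(t_3-t_4)|\leq\delta.$$
Given $t_2,t_3,t_4$, there are $\lessapprox|h|^{-1/2}$ choices of $t_1$, as $W$ is thin. So only $\lessapprox w^{1/2}N^3|h|^{-1/2}$ of the quadruples have $|t_3-t_4|<w$. We fix $w$ so small that some quadruple must have $|t_3-t_4|\geq w$. Dividing by $h(t_3-t_4)$ proves the claim.

It follows that if $x\in[0,1)$ is within $2\sigma$ of $Q$, then so are $x/2$ and $(x+1)/2$. Starting from $0$, we reach every dyadic rational in $[0,1)$. Thus $\Cal N(Q)\gtrapprox1/\delta=N^2$. But the elements of $Q$ are good, so $\Cal N(Q)\lessapprox N$. Therefore $N\lessapprox1$. This proves Theorem 1.2, and with it Theorem 1.1. \qed

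\head \S 3 Passing to Hausdorff dimension \endhead

We must now manage without the hypothesis $J\gtrapprox1$. We first show that it always holds relative to some box. Theorem 1.2 forces this box to be flat, and we project along its shortest side. The idea of treating flat pieces in a lower dimension appears, in a different form, in [DORZ].

\bigskip

{\bf Lemma 3.1 (A common box)} Under the standing assumptions, suppose the pairs $x\sim y$ have measure $\gtrapprox1$. Then there is a rectangular box $R$, with sides $\lessapprox1$, such that the stars in $R^{d+1}$ with $J\gtrapprox|R|$ have measure $\gtrapprox1$.

\bigskip

{\bf Proof} By two applications of H\"older's inequality, the tuples $(x_0,\dots,x_{d+1},y_0,\dots,y_{d+1})$ with $x_i\sim y_j$ for all $i,j$ have measure $\gtrapprox1$. Let $P$ and $P'$ be the simplices spanned by $x_0,\dots,x_d$ and by $y_0,\dots,y_d$. By symmetry we lose only a constant factor in assuming that $P$ has the largest volume among the simplices spanned by the $x_i$, that $P'$ has the largest among those spanned by the $y_j$, and that $0<|P|\leq|P'|$. Fix $P$ and $P'$ by Fubini's theorem.

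Let $\beta_0,\dots,\beta_d$ be the barycentric coordinates for $P'$, and let $Y=\{\max|\beta_j|\leq1\}$. Let $X$ be the set of common neighbours of $y_0,\dots,y_d$ whose barycentric coordinates for $P$ lie in $[-1,1]$. Maximality puts $(x_{d+1},y_{d+1})$ in $X\times Y$, so the neighbouring pairs in $X\times Y$ have measure $\gtrapprox1$.

The star joining $x\in X$ to the vertices of $P'$ other than $y_j$ has $J=d!\,|P'|\,|\beta_j(x)|$. So for tame $S$ and $b>0$, Lemma 1.4 gives
$$\mu\{x\in X\cap S:\max|\beta_j(x)|\geq b\}\lessapprox\Big(\frac{|S|}{b|P'|}\Big)^{1/2}.\tag3.1$$
The set $X$ lies in a polytope of volume $O(|P'|)$. By (3.1) we may therefore delete from $X$ the points with $\max|\beta_j|\geq1/w$, for small $w$, and keep half of the pairs. Now $X\cup Y$ lies in a convex set of volume $\approx|P'|$ and diameter $\lessapprox1$. By John's theorem it lies in a box $R$ with the same properties.

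As $\sum\beta_j=1$, (3.1) with $b=1/(d+1)$ says that $\mu(X\cap S)\lessapprox(|S|/|R|)^{1/2}$. In affine coordinates making $R$ the unit cube, the $w$-neighbourhood of a hyperplane thus meets $X$ in measure $\lessapprox w^{1/2}$. Take a new small $w$. Choose a centre $y\in Y$ whose neighbours in $X$ have measure $\gtrapprox1$. Then choose $d$ of these neighbours in turn, each at distance at least $w$, in these coordinates, from the affine span of the points already chosen. Every choice ranges over a set of measure $\gtrapprox1$, and $J\geq w^d|R|$. \qed

\bigskip

A {\it tube} of radius $r$ is the $r$-neighbourhood of a line.

\bigskip

{\bf Lemma 3.2 (Concentration on a tube)} Let $d\geq1$. In the standing assumptions, replace the density bound by
$$\mu(B(x,t))\lessapprox t^{d/2}\quad\text{for all $x$ and all }t\geq\delta.\tag3.2$$
If the pairs $x\sim y$ have measure $\gtrapprox1$, then some tube of radius $\lessapprox\delta^c$ has measure $\gtrapprox1$.

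\bigskip

{\bf Proof} We induct on $d$, the case $d=1$ being trivial. Convolve $\mu$ with normalized Lebesgue measure on $B(0,\delta)$, and thicken $A$ by $\lessapprox\delta$. This smoothing preserves the hypotheses, restores the density bound, and does not affect the conclusion.

Take $R$ from Lemma 3.1, with sides $r_1\geq\dots\geq r_d=r$. Theorem 1.2, with $\max(K,1/r)$ in place of $K$, gives $r\leq\delta^c$. Let $\rho$ be the least dyadic number with $\rho\geq\max(r^2,\delta)$. We claim that there are a dyadic $\lambda\in[\rho,\rho^c]$ and a union $A_\lambda$ of dyadic $\lambda$-intervals, thin at scale $\lambda$, such that
$$\mu^2\{(x,y)\in R\times R:|x-y|^2\in A_\lambda\}\gtrapprox1.\tag3.3$$

Granting this, project $\mu|_R$ to $\Bbb R^{d-1}$ along the shortest side of $R$. Squared distances change by at most $r^2\leq\lambda$. For $\lambda\leq t\leq1$, a ball of radius $t$ receives measure
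$$\lessapprox(1+r/t)\,t^{d/2}\leq2t^{(d-1)/2}.$$
So the inductive hypothesis applies at scale $\lambda$, with $A_\lambda$ thickened by $\lambda$. The part of $R$ above the resulting tube lies in a tube of radius $\lessapprox\lambda^c+r$, as required.

It remains to prove the claim. If $\rho=\delta$, take $\lambda=\delta$ and $A_\lambda=A$. Otherwise $\rho/2<r^2\leq\rho$. Define $\theta$ by $\rho^\theta=K^{-M}$, where $M$ is a large constant. By our convention on $\delta$ we have $\theta\leq\frac14$. Choose $L\approx1$ with $N|A\cap I|\leq L|I|^{1/2}$ for all intervals $I$. Call a dyadic interval $I$ {\it heavy} if
$$|I|\geq\rho\quad\text{and}\quad N|A\cap I|>KL|I|^{1/2+\theta}.$$
This forces $|I|^\theta<1/K$, that is, $|I|<\rho^{1/M}$. Let $A_\lambda$ be the union of the heavy intervals of length $\lambda$. Since $\lambda^\theta\geq K^{-M}$, an interval $I'$ contains at most $K^M(|I'|/\lambda)^{1/2}$ of them. So $A_\lambda$ is thin at scale $\lambda$.

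Let $A'=A\setminus\bigcup A_\lambda$, and let $f$ be obtained by averaging $N1_{A'}$ over each dyadic $\rho$-interval. Then $\int_If\lessapprox|I|^{1/2+\theta}$ for dyadic intervals of length at least $\rho$, and hence for all intervals. Here and in the next paragraph the exponents do not depend on $M$.

Fix $p_1,\dots,p_d\in R$, and let $\Phi$ be as in Lemma 1.4. Cut $R$ into $O(|R|^2/\rho^d)$ boxes whose $i$th side is at most $r^2/r_i$. On each of them every $|x-p_j|^2$ varies by $O(\rho)$. So the tame set $S=\Phi(R)+[-\rho,\rho]^d$ has volume $O(|R|^2)$. It contains every dyadic $\rho$-cube that meets $\Phi(R)$. By (1.1) and Lemma 1.3 with $\alpha=\frac12+\theta$,
$$\mu\{x\in R:J(x)\gtrapprox|R|,\ \Phi(x)\in(A')^d\}\lessapprox\frac1{|R|}\int_Sf(u_1)\cdots f(u_d)\,du\lessapprox|R|^{2\theta}\lessapprox K^{-M}.$$

For large $M$, then, at least half of the stars of Lemma 3.1 have an edge whose squared length lies in some $A_\lambda$. There are $\lessapprox1$ values of $\lambda$, so one of them satisfies (3.3). \qed

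\bigskip

For $d\geq3$ a measure of dimension $d/2$ cannot concentrate on a tube. In the plane it can, as in the train track example of [KT]. We avoid this by a weak form of an argument of Orponen [O].

\bigskip

{\bf Lemma 3.3 (Light tubes)} Let $\mu$ be a probability measure on the unit disc which gives no mass to lines and has $\mu(B(x,t))=O(t^{1/2})$. Let $T_r(x,y)$ be the tube of radius $r$ about the line through $x$ and $y$. Then there is a set $G$ of pairs, with $\mu^2(G)>0$, on which $\mu(T_r(x,y))=O((\log\frac1r)^{-6})$ uniformly as $r\to0$.

\bigskip

{\bf Proof} Let $m_k=64^{-k-2}$ and $r_{k+1}=r_k^2$. By compactness, if $r_0$ is small enough then all tubes of radius $r_0$ have measure at most $m_0$. Let $F_k$ be the set of pairs with $\mu(T_{r_k})\leq m_k$ and $\mu(T_{r_{k+1}})>m_{k+1}$.

Select pairs from $F_k$ for as long as possible, subject to the rule that no pair is contained in the $r_k$-tube of an earlier one. If the $r_{k+1}$-tubes of two selected pairs meet in the disc, their angle is at least a constant multiple of $r_k$. So their intersection has diameter $O(r_k)$ and measure $O(r_k^{1/2})$. After $n$ selections, $1\geq nm_{k+1}-O(n^2r_k^{1/2})$. If $r_0$ is small enough, this rules out $n=2/m_{k+1}$ for every $k$.

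When the selection stops, each pair of $F_k$ lies in a selected $r_k$-tube. Hence $\mu^2(F_k)\leq2m_k^2/m_{k+1}=128m_k$. These bounds sum to less than $1$. Let $G$ consist of the pairs of distinct points lying in no $F_k$. On $G$ we have $\mu(T_{r_k})\leq m_k$ for all $k$, which gives the lemma. \qed

\bigskip

{\bf Proof of Theorem 0.1} Let $0<\epsilon<\frac14$, and suppose that $\dim D<\frac12+\epsilon$. After rescaling, Frostman's lemma gives a probability measure $\mu$ on $E\cap B(0,1)$ with $\mu(B(x,t))=O(t^{d/2-\epsilon})$. If $d\geq3$, let $G$ be the set of all pairs. If $d=2$, then $\mu$ gives no mass to lines, since otherwise $\dim D\geq1-\epsilon$, and we take $G$ from Lemma 3.3. In either case, restrict $G$ to the pairs with $|x-y|\geq t_0$, where $t_0>0$ is chosen to keep $\mu^2(G)>0$.

Let $\nu$ be the image of $\mu^2|_G$ under $|x-y|^2$. Falconer's estimate ([F], see also [M, Chapter 12]) gives
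$$\nu(I)=O(|I|^{1/2-2\epsilon})\quad\text{for all intervals }I.\tag3.4$$
Indeed, for $I\subset[t_0^2,4]$ the indicator of the shell $\{|x|^2\in I\}$ has Fourier transform bounded by a constant times
$$|\xi|^{-(d-1)/2}\min(|I|,|\xi|^{-1})\leq|I|^{1/2-2\epsilon}|\xi|^{-d/2-2\epsilon},$$
while the energy integral $\int|\hat\mu(\xi)|^2|\xi|^{-d/2-2\epsilon}d\xi$ is finite.

Cover $\{t^2:t\in D\}$ by arbitrarily short dyadic intervals with $\sum|I|^{1/2+\epsilon}\leq1$. For some $\delta=2^{-k}$, with $k$ as large as we please, the intervals of length $\delta$ in the cover have total $\nu$-measure at least $2k^{-2}$. There are at most $\delta^{-1/2-\epsilon}$ of them. Discard those with $\nu(I)<\delta^{1/2+2\epsilon}$, and let $A$ be the union of the rest. Then $\nu(A)\geq k^{-2}$.

Put $K=\delta^{-\epsilon}$. For large $k$, the set $A$ is thin by (3.4), the measure $\mu$ satisfies (3.2), and the pairs $x\sim y$ have measure $\gtrapprox1$. The exponents in these statements do not depend on $\epsilon$ or $\mu$.

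If $d\geq3$, a tube of radius $t\leq1$ has measure $O(t^{d/2-1-\epsilon})=O(t^{1/4})$. So Lemma 3.2 gives $\delta\gtrapprox1$.

If $d=2$, the stars $(x;p_1,p_2)$ with both $(x,p_j)\in G$ have measure at least $k^{-4}$, by the Cauchy-Schwarz inequality. Those with $p_2\in T_{1/K}(x,p_1)$ have measure $O(k^{-6})$, and the others have $J\geq t_0/K$. After smoothing as in Lemma 3.2, Theorem 1.2 gives $\delta\gtrapprox1$.

In both cases $\delta\geq\delta^{C\epsilon}$ with $C$ depending only on $d$. This is impossible when $\epsilon<1/C$. \qed

\head References \endhead

[BCR] J. Bochnak, M. Coste and M.-F. Roy, {\it Real Algebraic Geometry}, Springer, 1998.

[B1] J. Bourgain, {\it On the Erd\H os-Volkmann and Katz-Tao ring conjectures}, Geom. Funct. Anal. 13 (2003), 334--365.

[B2] J. Bourgain, {\it The discretized sum-product and projection theorems}, J. Anal. Math. 112 (2010), 193--236.

[BIY] W. Burstein, A. Iosevich and A. Yavicoli, {\it Falconer's conjecture through descent and chaining}, arXiv:2611.14867.

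[DORZ] X. Du, Y. Ou, K. Ren and R. Zhang, {\it New improvement to Falconer distance set problem in higher dimensions}, arXiv:2309.04103.

[F] K. J. Falconer, {\it On the Hausdorff dimensions of distance sets}, Mathematika 32 (1985), 206--212.

[GKZ] L. Guth, N. H. Katz and J. Zahl, {\it On the discretized sum-product problem}, arXiv:1804.02475.

[ILLLR] K. Inami, J. Li, Y. Liang, B. Liu and F. Romero Acosta, {\it On the proof of Falconer distance conjecture}, arXiv:2611.13789.

[Ka] N. H. Katz, {\it On sums, products, and the multidimensional Falconer problem}, arXiv:math/0607233.

[KT] N. H. Katz and T. Tao, {\it Some connections between Falconer's distance set conjecture and sets of Furstenburg type}, New York J. Math. 7 (2001), 149--187.

[M] P. Mattila, {\it Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

[OA] OpenAI, {\it The Falconer distance conjecture in all dimensions}, preprint, 2026, github.com/openai/math.

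[OSW] W. O'Regan, P. Shmerkin and H. Wang, {\it Simple proofs of discretised projection theorems}, arXiv:2511.21656.

[O] T. Orponen, {\it On the dimension and smoothness of radial projections}, Anal. PDE 12 (2019), 1273--1294.

[RZ1] O. E. Raz and J. Zahl, {\it Dimension-expanding polynomials and the discretized Elekes-R\'onyai theorem}, arXiv:2010.04845.

[RZ2] O. E. Raz and J. Zahl, {\it On the dimension of exceptional parameters for nonlinear projections, and the discretized Elekes-R\'onyai theorem}, arXiv:2108.07311.

[R] I. Z. Ruzsa, {\it Sumsets and structure}, in Combinatorial Number Theory and Additive Group Theory, Birkh\"auser, 2009.

[SW] P. Shmerkin and H. Wang, {\it On the distance sets spanned by sets of dimension $d/2$ in $\Bbb R^d$}, arXiv:2112.09044.

[TV] T. Tao and V. Vu, {\it Additive Combinatorics}, Cambridge University Press, 2006.

\enddocument
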